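# Boundedness theorem for Fano varieties with bad points of bounded multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that log-terminal weak Fano varieties of given dimension are bounded if they are ε-log-canonical outside a finite set of points of bounded total multiplicity. No lower bound is assumed for the log discrepancies at these points. For toric varieties we allow bad loci of any dimension.

## 1. Introduction

We begin with the definitions and statements, and then compare them with earlier boundedness results. The ground field is $\mathbb C$. The log discrepancy of a prime divisor $E$ over $X$ is denoted by $a(E)$.

**Definition 1.1.** A *weak Fano variety* is a normal projective klt variety $X$ with $-K_X$ nef and big. It is *Fano* if $-K_X$ is ample.

**Definition 1.2.** Let $X$ be klt and $0<\varepsilon\le1$. A subvariety $Z\subset X$ is *ε-bad* if it is the centre of a divisor $E$ with $a(E)<\varepsilon$. There are finitely many such $Z$, and we put
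$$e_\varepsilon(X)=\sum_{Z\ \varepsilon\text{-bad}}\operatorname{mult}_Z X .$$
Thus $X$ is ε-lc exactly when $e_\varepsilon(X)=0$.

**Main Theorem.** *Fix $n$, $e$ and $\varepsilon$. The $n$-dimensional weak Fano varieties $X$ whose ε-bad subvarieties are points and for which $e_\varepsilon(X)\le e$ lie in a finite number of families.*

**Remark 1.1.** Nothing is assumed about the Picard number or $\mathbb Q$-factoriality. The case $e=0$ is Birkar's theorem, which is used in the proof. Bounding only the number of bad points is not enough, as $\mathbb P(1,\dots,1,k)$ shows.

In the toric case the restriction on the dimension of the bad locus can be removed.

**Theorem 1.1.** *For fixed $n,e,\varepsilon$ there are finitely many $n$-dimensional toric Fano varieties with $e_\varepsilon(X)\le e$. In particular, there are finitely many whose class group has bounded rank and whose points have bounded multiplicity.*

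The closest earlier results are the following.

1) Borisov [Bo] bounded $\mathbb Q$-factorial klt Fano threefolds of Picard number one and given index. Hacon, McKernan and Xu [HMX] treated given index in general.

2) Boundedness of ε-lc Fano varieties is due to A. and L. Borisov [BB] in the toric case, to Alexeev [Al] for surfaces, and to Birkar [B2] in general. Bie, Du and Yu [BDY] obtained a volume bound with the optimal power of $\varepsilon$.

3) Nikulin [Ni] bounded log del Pezzo surfaces whose singularities have bounded multiplicity.

The hypothesis of 3) is not a local special case of the hypothesis of 2). Consider the surface singularity resolved by a chain of $k$ $(-2)$-curves, one $(-3)$-curve, and $k$ more $(-2)$-curves. Its multiplicity is $3$, while the middle curve has log discrepancy $2/(k+3)$. So the global geometry has to be used to bound the discrepancies.

A common generalization of 2) and 3) would be the following.

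**Conjecture 1.1.** *Fano varieties of dimension $n$ that have multiplicity at most $e$ along every ε-bad subvariety are bounded.*

**Remark 1.2.** This paper falls short of the conjecture. It bounds the sum of the multiplicities rather than each of them, and outside the toric case it requires the bad locus to be finite. The proofs are not effective. I also do not know whether for $n\ge3$ there is a purely local lower bound for the log discrepancies at an isolated bad point of given multiplicity.

The last section derives the Accurate Resolution Conjecture of [Bo] from a theorem of J. A. Chen.

## 2. Preliminaries and a counting lemma

We use four theorems of Birkar. All varieties in them have dimension $n$.

**(B1)** [B2, Theorem 1.1]. The ε-lc weak Fano varieties are bounded.

**(B2)** [B1, Theorem 1.7]. There is $N=N(n)$ such that every weak Fano variety has a boundary $B$ with $NB$ integral, $(X,B)$ lc and $N(K_X+B)\sim0$.

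**(B3)** [B3, Theorem 1.1]. There is $q=q(n,\varepsilon)$ with the following property. If $Y$ is projective and ε-lc, $D$ is a nef and big integral divisor, and $D-K_Y$ is pseudoeffective, then $|qD|$ is birational.

**(B4)** A special case of [B1, Proposition 4.4]. Let $(X,B)$ be as in (B2). Let $H\ge0$ be a nef integral divisor with $|H|$ birational and $H^n\le v$. Then there are a projective log smooth couple $(W,\Sigma)$ in a bounded family and a birational map $W\dashrightarrow X$ such that:

- $\Sigma$ contains the exceptional divisors of this map and the transform of $\operatorname{Supp}(B+H)$;
- the pullback of $H$ to a common resolution, pushed down to $W$, is at most $c\Sigma$;
- the map defined by $|H|$ is a morphism on $W$.

The family and the integer $c$ depend only on $n$ and $v$.

Valuations of $\mathbb C(X)$ are real valued and trivial on $\mathbb C$. Log discrepancies extend linearly to quasi-monomial valuations. For a $\mathbb Q$-Cartier divisor $D$, we write $w(D)$ for its order along $w$. The following is the valuative form of [Bo, Lemma 2.2].

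**Lemma 2.1.** *Let $H$ be nef and big and let $w$ be centred at a closed point $x$. If $w(D)\le T$ for all effective $D\sim_{\mathbb Q}H$, then*
$$H^n\le\operatorname{mult}_xX\cdot\bigl(T/w(\mathfrak m_x)\bigr)^n .$$

**Proof.** If $kH$ is Cartier, then $H^0(kH)$ injects into $\mathcal O_x/\mathfrak m_x^{\,p}$ for $p=\lfloor kT/w(\mathfrak m_x)\rfloor+1$. Compare dimensions as $k\to\infty$. ∎

Suppose that the Main Theorem fails. We may assume $\varepsilon\le1/2$. By (B1), there is a sequence $X_i$ satisfying its hypotheses whose minimal log discrepancies tend to zero.

**Remark 2.1** (notation). We fix a nonprincipal ultrafilter on the set of indices $i$. The words "almost all $i$" and the symbol $\lim_i$ refer to it. The index $i$ is usually omitted. Constants $C$ are independent of $i$ and may change from line to line. The ultrapower of $\mathbb C$ is denoted by $\mathbf k$.

## 3. The bounded birational model

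**Proposition 3.1.** *For almost all $i$ there are an integer $m\ge1$ and a divisor $H\in|-mK_X|$ such that $|H|$ is birational and $1\le H^n\le C$.*

We do not claim that $m$ is bounded.

**Proof.** By [BCHM] there is a $\mathbb Q$-factorial model $\pi:Y\to X$ extracting exactly the divisors with $a(E)<\varepsilon$. Let $G$ be their sum, and write
$$K_Y+\Delta+L=0,\qquad L=-\pi^*K_X .$$
Then $0\ne G/2\le\Delta$, and $(Y,G/2)$ is ε-lc. The divisor $L$ is big and semiample. Let $\tau$ be the least number such that $K_Y+\tau L$ is pseudoeffective. Since $K_Y+L=-\Delta$, we have $\tau>1$.

Put $t=\lfloor\tau\rfloor+1$ and
$$D=2K_Y+\lceil2tL\rceil=2(K_Y+\Theta+tL),\qquad 0\le\Theta\le G/2 .$$
Replace $tL$ by a general effective representative, and take a minimal model $Y'$ of the resulting ε-lc pair. On the ε-lc variety $Y'$, the transform $D'$ is integral, nef and big, and $D'-K_{Y'}$ is big. By (B3), $|qD'|$ is birational, and hence so is $|qD|$. Pushing down to $X$, we see that $|-mK_X|$ is birational for $m=2q\lfloor\tau\rfloor$. In particular $(-mK_X)^n\ge1$.

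Next take a rational $t'$ with $\max(1,\tau/2)<t'<\tau$. A $(K_Y+t'L)$-MMP ends with an ε-lc Mori fibre space. The transform of $L$ is big, hence relatively ample. So the general fibre $F$ is an ε-lc Fano variety, and it is bounded by (B1).

Let $l\subset F$ be a general complete intersection curve for a very ample divisor of bounded degree. It lies in the smooth locus and avoids the codimension two set where the map back to $Y$ is not an isomorphism. We may therefore regard it as a member of a covering family on $Y$. We have
$$t'L\cdot l<-K_Y\cdot l\le C,\qquad \Delta\cdot l>(t'-1)L\cdot l>0 .$$
Hence $E\cdot l\ge1$ for some component $E$ of $G$. Intersecting with $l$ shows that every effective divisor $\mathbb Q$-linearly equivalent to $L$ has order at most $C/\tau$ along $E$. The centre of $E$ is a point of multiplicity at most $e$. Lemma 2.1 gives $L^n\le e(C/\tau)^n$, and so $(-mK_X)^n\le C$. ∎

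Choose $B$ by (B2) and $(W,\Sigma)$ by (B4). Write $A(w)$ for the log discrepancy of $w$ with respect to $W$, and $A_\Gamma(w)$ for that with respect to $(W,\Gamma)$. Put $V_k=H^0(X,kH)\subset\mathbb C(X)$. We record four properties of this model.

**(1)** Let $S$ be $W$ or a stratum of $\Sigma$. Let $\Gamma$ be an integral divisor supported on $\Sigma$, with coefficients at most $k$ in absolute value. Then a nonzero section of $\mathcal O_W(\Gamma)|_S$ vanishes to order at most $Ck$ at every point. Indeed, its divisor has degree at most $Ck$.

**(2)** For $0\ne f\in V_k$, the divisor $\operatorname{div}_Wf+kc\Sigma$ is effective, and
$$w(\operatorname{div}_Xf+kH)\le w(\operatorname{div}_Wf+kc\Sigma)\le Ck\,A(w).$$
The first inequality holds for every valuation, by the negativity lemma and the nefness of $H$. The second holds for quasi-monomial $w$ by (1), since on a smooth variety the log canonical threshold is at least the inverse of the multiplicity.

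**(3)** A rational function on $W$ whose polar divisor has bounded degree is a ratio of two elements of $V_k$, with $k$ bounded.

To see this, use the birational morphism $\varphi$ defined by $|H|$. The image of each polar component has bounded degree, so it lies on a hypersurface of bounded degree that does not contain $\varphi(W)$. A product of the equations of these hypersurfaces serves as the denominator.

**(4)** Let $(W,B_W)$ be crepant to $(X,B)$. Let $\Sigma'=\sum\Sigma_j$ be the sum of the components of $B_W$ with coefficient one. Then
$$a(w)=A_{B_W}(w)+w(B),\qquad A_{\Sigma'}(w)\le N\,a(w).$$
The inequality follows from $B_W\le\frac1N\Sigma'+(1-\frac1N)\Sigma$. If $w$ is monomial at the generic point of a stratum of $\Sigma'$, then $a(w)=w(B)$.

We number the components and strata of $\Sigma'$ so that their incidences are the same for almost all $i$.

## 4. Two lemmas on valuations

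A *direction* consists of a nonempty set $J$ of components of $\Sigma'$, a component $S$ of $\bigcap_{j\in J}\Sigma_j$, and weights $\omega\in\mathbb R^J_{>0}$ with sum $1$. These data are independent of $i$, and we denote them simply by $\omega$.

For $u\in\mathbb R^J_{>0}$, let $v_u$ be the monomial valuation with weights $u$ at the generic point of $S$. Put $\Sigma_J=\sum_{j\in J}\Sigma_j$. For $0<r\le\frac12\min\omega_j$, let $U(\omega,r)$ be the set of quasi-monomial valuations $w$ whose centre on $W$ lies in $S$ and which satisfy
$$|w(\Sigma_j)-\omega_j|<r\quad(j\in J),\qquad A_{\Sigma_J}(w)<r .$$
From now on, constants may depend on $\omega$, but not on $r$.

**Lemma 4.1 (paths).** *Any two elements of $U(\omega,r)$ are joined by a path of valuations $w_t$, parametrized by an interval of length at most $4r$, with the following properties.*

*(a) For every nonzero rational function $f$, the function $w_t(f)$ is continuous and piecewise linear in $t$.*

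*(b) For $0\ne f\in V_k$, its slopes are at most $Ck$ in absolute value, and $w_t(\operatorname{div}_Xf+kH)\le Ck$.*

*(c) The function $w_t(B)$ is $C$-Lipschitz.*

**Proof.** We first join $w\in U(\omega,r)$ to the monomial valuation $v$ with weights $w(\Sigma_j)$. We use the retraction of Berkovich and Thuillier [Th], written in coordinates.

Choose a closed point $y$ of the centre of $w$, and local coordinates $x_1,\dots,x_n$ at $y$ such that $x_j$ defines $\Sigma_j$ for $j\in J$. For a multi-index $\alpha$, let $\alpha_J$ be its $J$-part, and put $D_\alpha=x^{\alpha_J}\partial^\alpha/\alpha!$. The map $g\mapsto\sum D_\alpha g\,\xi^\alpha$ is a ring homomorphism $\mathcal O_{W,y}\to\mathcal O_{W,y}[[\xi]]$. Hence
$$w_t(g)=\min_\alpha\bigl(w(D_\alpha g)+t|\alpha|\bigr)$$
is a valuation for every $t>0$. It is concave and nondecreasing in $t$. Moreover $v(g)\le w_t(g)\le w(g)$, because $w(D_\alpha g)\ge v(D_\alpha g)\ge v(g)$.

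Consider a log smooth model on which $w$ is monomial. The logarithmic Jacobian matrix of its map to $(W,\Sigma_J)$ is regular, and its determinant has value $A_{\Sigma_J}(w)$. Inverting this matrix shows that a logarithmic vector field of $(W,\Sigma_J)$ lowers $w$ by at most $A_{\Sigma_J}(w)<r$. Since $D_\alpha$ is a polynomial of degree $|\alpha|$ in such fields, $w_r=w$.

Now let $g$ be the local expression of a nonzero section of $\mathcal O_W(kc\Sigma)$. By (1), $v(g)\le Ck$. Let $\beta_J$ be an exponent occurring in the $v$-initial form of $g$. The weights are bounded below, so $|\beta_J|\le Ck$. The coefficient of $x^{\beta_J}$ is a nonzero global section of
$$\mathcal O_W\Bigl(kc\Sigma-\sum_{j\in J}\beta_j\Sigma_j\Bigr)\Big|_S .$$
By (1) it vanishes to order at most $Ck$ at $y$. So $\beta_J$ extends to a multi-index $\beta$ with $|\beta|\le Ck$ and $\partial^\beta g(y)\ne0$. Then $w(D_\beta g)=v(g)$, and
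$$v(g)\le w_t(g)\le v(g)+Ckt .$$
Thus the path extends continuously by $w_0=v$, and by concavity the slopes of $w_t(g)$ are integers in $[0,Ck]$.

Two monomial valuations in $U(\omega,r)$ are joined by varying the weights linearly, in time at most $2r$. Here the slopes are bounded by $|\beta_J|\le Ck$.

An element of $V_k$ is a ratio of two sections of $\mathcal O_W(kc\Sigma)$, and every rational function is a ratio of elements of some $V_k$. This gives (a) and the slope bound in (b). The other bound in (b) follows from (2), since $w_t\le w$ on $\mathcal O_{W,y}$ and $A\le C$ on $U(\omega,r)$.

Finally, if $|kH|$ is free, then $-k\,w_t(H)$ is the minimum of $w_t$ on a basis of $V_k$. So $w_t(H)$ is $C$-Lipschitz. Since $mNB=\operatorname{div}_Xf+NH$ for some $f\in V_N$, (c) follows. ∎

The next lemma turns the additive estimate (c) into a multiplicative one. It is an inequality of Izumi type, uniform in the singularity.

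**Lemma 4.2 (openness).** *For every $\mu_0>0$ there is $r>0$, independent of $i$, with the following property. Suppose that some $w\in U(\omega,r)$ is centred at a closed point $x\in X$, with $\operatorname{mult}_xX\le e$ and $w(\mathfrak m_x)\ge\mu_0$. Then every $w'\in U(\omega,r)$ is centred at $x$, and*
$$w'(B)\le2\,v_\omega(B).$$

**Proof.** Consider a path from Lemma 4.1 and a time $t$ at which $w_t$ is centred at $x$. Put $\mu=w_t(\mathfrak m_x)$. Let $0\ne f\in\mathfrak m_x$, and let $\sigma$ be the absolute value of the right slope of $w_t(f)$. We claim that
$$\sigma\le C\,w_t(f)/\mu^n. \tag{$*$}$$

Assume $\sigma>0$, and denote the constant of Lemma 4.1(b) by $C_0$. Take $k$ large and divisible, and let $h$ be a local equation of $kH$ at $x$. The nonzero elements of $hV_k\subset\mathcal O_x$ have values at most $C_0k$, and their right slopes lie in an interval of length $2C_0k$. Put $p=\lfloor2C_0k/\sigma\rfloor+1$, and consider the subspaces
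$$f^{jp}hV_k,\qquad 0\le j\le \frac{k}{p\,w_t(f)} .$$

Nonzero elements of different subspaces have different right slopes, and hence different values immediately after time $t$. The value of a sum of such elements is therefore the minimum of their values immediately after $t$, and by continuity also at $t$. So the sum of the subspaces is direct, and all its nonzero elements have value at most $(C_0+1)k$.

This direct sum injects into $\mathcal O_x/\mathfrak m_x^{\lfloor(C_0+1)k/\mu\rfloor+1}$. Comparing dimensions as $k\to\infty$ gives
$$\frac{\sigma}{2C_0\,w_t(f)}\,H^n\le e\Bigl(\frac{C_0+1}{\mu}\Bigr)^n .$$
Since $H^n\ge1$, this proves $(*)$.

Let $f_1,\dots,f_s$ be generators of the coordinate ring of an affine neighbourhood of $x$, all vanishing at $x$. The function $\mu(t)=\min_l w_t(f_l)$ is continuous and piecewise linear. The valuation $w_t$ is centred at $x$ exactly when $\mu(t)>0$, and then $\mu(t)=w_t(\mathfrak m_x)$. By $(*)$, we have $|(\mu^n)'|\le nC$ as long as $\mu>0$.

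Hence, for small $r$, we have $\mu(t)\ge\mu_0/2$ on every one of our paths that starts at $w$. Applying $(*)$ again bounds the slopes of $\log w_t(f)$ by $C(2/\mu_0)^n$. After decreasing $r$, the number $w_t(f)$ changes by a factor of at most $\sqrt2$ along each such path.

If $x\in\operatorname{Supp}B$, apply this to a local equation of a Cartier multiple of $B$, on the paths from $w$ to $w'$ and to $v_\omega$. If $x\notin\operatorname{Supp}B$, both sides of the required inequality are zero. ∎

## 5. Directions in which the log discrepancy tends to zero

To apply Lemma 4.2 we need a lower bound for $w(\mathfrak m_x)$. For a rational direction it comes from integrality. For an irrational direction, integrality gives bounds that deteriorate along the rational approximations. Abhyankar's inequality will repair this.

**Proposition 5.1.** *Suppose that $\lim_i v_\omega(B)=0$. Then there is $r>0$ such that, for almost all $i$, every $w\in U(\omega,r)$ is centred at a closed point of $X$ and satisfies $w(B)\le2v_\omega(B)$.*

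**Proof.** By Dirichlet's theorem there are vectors $u_p\in\mathbb Z^J_{>0}$ and integers $q_p\to\infty$ with $u_p-q_p\omega\to0$. Write $v_p=v_{u_p}$. This valuation is a positive integer multiple of the order along a divisor. By (4) and Lemma 4.1(c),
$$\lim_i a(v_p)=\lim_i v_p(B)\le C\,|u_p-q_p\omega| .$$
So for each large $p$ and almost all $i$, the valuation $v_p$ is centred at an ε-bad point.

There are at most $e$ bad points on each $X_i$. Number them and pass to a subsequence of the $p$. We obtain points $x=x_i$ such that each $v_p$ is centred at $x_i$ for almost all $i$.

Let $(t_1,\dots,t_n)$ be a minimal reduction of $\mathfrak m_x$. After passing to a further subsequence and renumbering, $v_p(\mathfrak m_x)=v_p(t_1)$ for each $p$ and almost all $i$. By Lemma 2.1 and (2), the number
$$b_p=\lim_i v_p(t_1)$$
is finite, so it is a positive integer. It suffices to find $\mu_0>0$ such that $b_p\ge\mu_0q_p$ for infinitely many $p$. Indeed, Lemma 4.2 then applies to $v_p/q_p$ for one sufficiently large $p$.

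*The limit field.* Fix $p$. Consider the ring of sequences $(f_i)$, with $f_i\in\mathbb C(X_i)$, such that $\lim_i v_p(f_i)>-\infty$. Its quotient by the ideal of sequences with limit $+\infty$ is a field $K_p\supset\mathbf k$, with the $\mathbb Z$-valued valuation $\lim_i v_p$.

Every power series in $\mathbf k[[t_1,\dots,t_n]]$ is represented, coefficient by coefficient, by a sequence of complex polynomials. The order of the difference of two representatives tends to infinity. Evaluating a representative at $t_1,\dots,t_n$ therefore defines a homomorphism $\mathbf k[[t]]\to K_p$. This is the generic limit construction of de Fernex and Mustață [dFM].

Let $K$ be a nonprincipal ultraproduct of the fields $K_p$ over $p$. It carries a valuation $\nu$ with values in an ultrapower of $\mathbb Z$. The image $R$ of $\mathbf k[[t]]$ in $K$ is a Noetherian local domain of dimension at most $n$. It has residue field $\mathbf k$ and is dominated by $\nu$.

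*Algebraicity of the coordinates.* Choose rational functions $z_1,\dots,z_n$ of bounded degree on $W$ as follows. For $j\in J$, the function $z_j$ is an equation of $\Sigma_j$ at the generic point of $S$. The others restrict to a transcendence basis of $\mathbb C(S)$. These functions define elements of $K$. On $\mathbf k[z_1,\dots,z_n]$ the valuation $\nu$ is monomial, with weights $(u_{p,j})_p$ for $j\in J$ and weight zero for the other variables.

We claim that each $z=z_j$ is algebraic over $\operatorname{Frac}R$. By (3), $z=s'/s$ with $s,s'\in V_k$ and $k$ bounded. Consider the stalk $M=\mathcal O_X(ekH)_x\subset\mathbb C(X)$. It is Cohen–Macaulay, since $X$ is klt and $H$ is $\mathbb Q$-Cartier [KM, Corollary 5.25]. It has rank one, so
$$\dim_{\mathbb C}M/(t)M=\operatorname{mult}_xX\le e .$$
Let $g_1,\dots,g_e\in M$ span this quotient. For $0\le l\le e$ we have $s^ez^l\in M$. Hence on $X_i$ there are polynomials $P_{l,d}$ such that
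$$s^ez^l\equiv\sum_{d=1}^eP_{l,d}(t)\,g_d \pmod{(t)^iM}.$$

Divide by $s^e$. By (2), $v_p\ge-Cq_p$ on $s^{-e}M$. So for every $p$ the functions $g_d/s^e$ define elements of $K_p$, and the error term is zero in $K_p$. The power series represented by the $P_{l,d}$ do not depend on $p$. It follows that the $e+1$ elements $1,z,\dots,z^e$ of $K$ lie in an $R$-module with $e$ generators. This proves the claim.

*Abhyankar's inequality.* For a valuation of $\operatorname{Frac}R$ dominating $R$, the rational rank plus the residual transcendence degree over $\mathbf k$ is at most $\dim R$ [Ab]. Neither term changes in a finite extension. So this sum is at most $n$ for $\nu$ on $(\operatorname{Frac}R)(z_1,\dots,z_n)$.

On the subfield $\mathbf k(z_1,\dots,z_n)$ the sum already equals $n$, since $\nu$ is monomial there. The two fields therefore have the same rational rank. Hence $\nu(t_1)$ is a rational combination of the $\nu(z_j)$. In other words, there is $\beta\in\mathbb Q^J$ such that, for infinitely many $p$,
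$$1\le b_p=\langle\beta,u_p\rangle=q_p\langle\beta,\omega\rangle+o(1).$$
This forces $\langle\beta,\omega\rangle>0$, and we take $\mu_0=\langle\beta,\omega\rangle/2$. ∎

## 6. Completion of the proof

**Proposition 6.1.** *Let $0<\delta<1/N$, and suppose that $a(E)<\delta$ for some divisor $E$ over $X$. Then there is a quasi-monomial valuation $w$ with $A(w)=1$ and $a(w)\le\delta$ such that either $w(B)\ge\delta/N$ or the centre of $w$ on $X$ is a divisor.*

**Proof.** The log discrepancies of $(X,B)$ lie in $\frac1N\mathbb Z_{\ge0}$, so that of $E$ is zero. Thus $\operatorname{ord}_EB=a(E)>0$, and the centre of $E$ lies in $\operatorname{Supp}B$.

Take a common log resolution of $(X,B)$ and $(W,\Sigma)$ on which $E$ appears. Consider the prime divisors $F$ on it with $a(F)\le N\operatorname{ord}_FB$. They include $E$ and all components of $B$. By the Kollár–Shokurov connectedness theorem for $(X,NB)$ [KM, Theorem 5.48], their union is connected near every fibre over $X$. So a chain of them, with consecutive members meeting, joins $E$ to a component $F_0$ of $B$.

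The monomial valuations along the consecutive intersections form a path from $\operatorname{ord}_E$ to $\operatorname{ord}_{F_0}$. By linearity, $a(w)\le Nw(B)$ on this path. Normalize its members by $A(w)=1$. Then $a(w)$ is continuous along the path, and its initial value is less than $\delta$. If it reaches $\delta$, take a valuation where it does. Otherwise take the end point. ∎

We now finish the proof of the Main Theorem. For each integer $p>N$ and almost all $i$, let $w^p$ be given by Proposition 6.1 with $\delta=1/p$. By (4),
$$1-N/p\le\sum_jw^p(\Sigma_j)\le1 .$$

Pass to a subsequence of the $p$ such that the vectors $(\lim_i w^p(\Sigma_j))_j$ converge. We may also assume that the smallest stratum of $\Sigma'$ containing the centre of $w^p$ has, for almost all $i$, a label independent of $p$. The positive entries of the limit vector then define a direction $\omega$. We have $A_{\Sigma_J}(w^p)=1-\sum_{j\in J}w^p(\Sigma_j)$. Therefore, for every small $r>0$ and every sufficiently large $p$,
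$$w^p\in U(\omega,r)\quad\text{for almost all }i .$$

Since $w^p(B)\le a(w^p)\le1/p$, Lemma 4.1(c) gives $\lim_i v_\omega(B)\le1/p+Cr$. Hence $\lim_i v_\omega(B)=0$.

Take $r$ from Proposition 5.1, and then fix a large $p$. For almost all $i$, the valuation $w^p$ is centred at a closed point. Since $n\ge2$, the first alternative of Proposition 6.1 holds, and so
$$\frac1{pN}\le w^p(B)\le2v_\omega(B).$$
The right side tends to zero with $i$. This contradiction proves the Main Theorem. ∎

## 7. The toric case

Let $X$ be given by a polytope $Q$ with primitive vertices in a lattice $\Lambda$, and let $a$ be the gauge of $Q$. The function $a$ is sublinear, is linear on each cone of the fan, and equals the log discrepancy at primitive lattice points.

If Theorem 1.1 fails, then by [BB] there is a sequence $X_i$ with $e_\varepsilon(X_i)\le e$ for which the minimum of $a$ on $\Lambda\setminus0$ tends to zero. We keep the conventions of Remark 2.1.

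Put $\|v\|=a(v)+a(-v)$, and let $\lambda$ be the minimum of this norm on $\Lambda\setminus0$. Then $\lambda\le C$. Indeed, $\lambda$ is the lattice width of the polar of $Q$. The only interior lattice point of the polar is the origin, so Khinchin's flatness theorem applies to a nonzero coset of twice the dual lattice. The same argument works for any lattice polytope with the origin in its interior.

Call a sequence of lattice vectors *short* if its norms are $O(\lambda)$. By the theory of successive minima, the short vectors span a subspace $V$ such that $\Lambda\cap V$ has a short basis. Use this basis to identify $\Lambda\cap V$ with $\mathbb Z^r$. On $\mathbb R^r$ the functions $a/\lambda$ converge, uniformly on compact sets, to a nonnegative sublinear function $\alpha$. The seminorm $\alpha(v)+\alpha(-v)$ is at least $1$ on $\mathbb Z^r\setminus0$, so it is a norm.

**Proposition 7.1.** *Either $\lim_i\lambda=0$, or $\alpha$ vanishes at a nonzero vector.*

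**Proof.** Otherwise $a$ is comparable to a fixed norm on $V$. Then $V\ne\Lambda_{\mathbb R}$, by the choice of the sequence.

Apply the bound on $\lambda$ to the image of $Q$ in $\Lambda_{\mathbb R}/V$. It gives a nonzero lattice vector $\bar u$ such that $\pm\bar u$ have real lifts with bounded $a$. Correcting these lifts by bounded vectors of $V$ gives lattice lifts $u^\pm$ with bounded $a$. The sum $u^++u^-$ lies in $V$ and has bounded $a$, so it has bounded norm. Hence
$$a(-u^+)\le a(u^-)+a(-u^+-u^-)\le C .$$
Thus $u^+$ is short but does not lie in $V$, a contradiction. ∎

**Lemma 7.1.** *Suppose that a fixed $u\in\mathbb Z^r\setminus0$ lies, for almost all $i$, in the relative interior of a cone $\sigma$ of the fan along whose orbit $X$ has multiplicity at most $e$. Then $\sigma\subset V$, and $\sigma$ converges to a rational polyhedral cone $\sigma_\infty$ of the same dimension. The vector $u$ lies in the relative interior of $\sigma_\infty$, and $\alpha$ is linear on $\sigma_\infty$.*

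**Proof.** We work in the span of $\sigma$, of dimension $s$, with the induced lattice. Put
$$P=\{z\in\sigma^\vee:z(u)\le1\},\qquad M=\{y:u\pm y\in\sigma\}.$$
The monomials with $z(u)<k$ are independent modulo the $k$-th power of the maximal ideal, so $s!\operatorname{vol}P\le e$. The polar of $M$ is $\operatorname{conv}(P\cup-P)$. The inequalities of Rogers–Shephard and Mahler give $\operatorname{vol}M\ge1/C$.

For $y\in M$ we have $a(u\pm y)\le2a(u)$, and therefore $\|y\|\le4\|u\|\le C\lambda$. So the first successive minimum of $M$ is at least $1/C$. By Minkowski's second theorem, all its successive minima are at most $C$. Hence the lattice in the span of $\sigma$ has a basis lying in $CM$, and this basis is short.

It follows that the span is a fixed rational subspace of $\mathbb R^r$ for almost all $i$, and that $M$ lies between two fixed balls in it. The limit cone $\sigma_\infty$ is thus pointed and contains a relative neighbourhood of $u$. The linearity of $\alpha$ on it follows from that of $a$ on $\sigma$.

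Toric singularities are Cohen–Macaulay, so the embedding dimension is at most $e+s-1$. This bounds the number of elements of the Hilbert basis of $\sigma^\vee$. Every lattice point in the interior of $\sigma_\infty^\vee$ belongs to $\sigma^\vee$ for almost all $i$. It is then a sum of Hilbert basis elements with $z(u)$ bounded, and these elements are bounded because $P$ is. So the finitely many Hilbert basis elements that stay bounded generate the cone $\sigma_\infty^\vee$. ∎

**Proof of Theorem 1.1.** If $\alpha$ has a nonzero zero, let $\omega$ span an extremal ray of the pointed cone $\{\alpha=0\}$. Otherwise let $\omega$ be an extreme point of $\{\alpha\le1\}$. In both cases,
$$\omega=v+v',\ \ \alpha(\omega)=\alpha(v)+\alpha(v')\quad\Longrightarrow\quad v,v'\in\mathbb R_{\ge0}\,\omega. \tag{$**$}$$
By Proposition 7.1, the Lipschitz function $\lim_i a=(\lim_i\lambda)\,\alpha$ vanishes at $\omega$.

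Choose $u_p\in\mathbb Z^r$ and $q_p\to\infty$ with $u_p-q_p\omega\to0$. For large $p$ we have $\lim_i a(u_p)<\varepsilon$. So $u_p$ lies in the relative interior of the cone of an ε-bad subvariety. There are at most $e$ such cones, so infinitely many $u_p$ lie in the same sequence of cones $\sigma$.

Then $\omega\in\sigma_\infty$. By Lemma 7.1 and $(**)$, it spans an edge of $\sigma_\infty$. Hence its ray contains a nonzero lattice point $d$.

Now $\lim_i a(d)=0$. Since $a\ge1$ at the nonzero lattice points on rays of the fan, $d$ lies in the relative interior of a bad cone $\sigma'$ of dimension at least two. By Lemma 7.1, $\alpha$ is linear on a cone of dimension at least two that contains $d$ in its relative interior. This contradicts $(**)$.

For the last assertion of the theorem, note that if the class group has rank $\rho$, then the fan has at most $2^{n+\rho}$ cones. ∎

## 8. Accurate resolutions

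The following statement was conjectured in [Bo, Section 5]. All the difficult work is contained in Chen's theorem [Ch]. That theorem resolves a terminal threefold singularity by a sequence of divisorial contractions, each to a point of some index $r\ge1$ and with discrepancy $1/r$.

**Proposition 8.1.** *Every normal quasi-projective $\mathbb Q$-Gorenstein threefold $X$ has a resolution $Y$ with the following property. If $D$ is an effective $\mathbb Q$-Cartier Weil divisor containing a complete irreducible curve $L\not\subset\operatorname{Sing}X$, then the strict transforms satisfy*
$$(K_Y+D_Y)\cdot L_Y\le(K_X+D)\cdot L .$$

**Proof.** Let $g:X_0\to X$ be a $\mathbb Q$-factorial terminal model with $K_{X_0}$ relatively nef, isomorphic over the smooth locus. By the negativity lemma, $g^*(K_X+D)-(K_{X_0}+D_0)$ is effective and exceptional. It does not contain the transform of $L$, so the inequality holds on $X_0$.

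Now apply Chen's resolution at each singular point of $X_0$. Let $f:X''\to X'$ be one step, contracting a divisor $E$ to a point $P$ of index $r$. Then
$$K_{X''}+D''=f^*(K_{X'}+D')+\bigl(\tfrac1r-\operatorname{ord}_ED'\bigr)E,$$
and $D''$ is again $\mathbb Q$-Cartier.

If $L'$ misses $P$, then $E\cdot L''=0$. Otherwise $P\in D'$. At a terminal threefold point of index $r$, the divisor $rD'$ is Cartier [Ka, Section 5], so $\operatorname{ord}_ED'\ge1/r$. Since $E\cdot L''\ge0$, the intersection number does not increase at any step. ∎
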